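\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\CC}{\mathfrak C}
\newcommand{\XX}{\mathcal X}
\newcommand{\FFF}{\operatorname{F}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\UF}{\underline{\operatorname{F}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}

\title[Finite groups acting on Higman--Thompson groups]{A Smith--Oliver dichotomy for finite groups acting on Higman--Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finite groups $Q$ all of whose actions on the Higman--Thompson group $V_{n,r}$ have fixed subgroup of type $\FFF_\infty$. They are the $p$-groups for primes $p$ not dividing $n-1$. The same condition is necessary and sufficient for every extension of $V_{n,r}$ by $Q$ to be of Bredon type quasi-$\UF_\infty$.

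\noindent If $Q$ is not of prime power order, then a single extension contains copies of $Q$ with centralisers of every finite finiteness length. In particular, Thompson's group $V$ has an automorphism of order six whose fixed subgroup is not finitely generated, but no such automorphism of prime power order.
\end{abstract}
\maketitle

\section{Introduction}

The Higman--Thompson group $V_{n,r}$, where $n\geq2$ and $r\geq1$, consists of the homeomorphisms of a Cantor set which locally replace one prefix by another. These groups are virtually simple \cite{Higman} and of type $\FFF_\infty$ \cite{Brown}, and $V_{2,1}$ is R.~Thompson's group $V$.

Type $\FFF_\infty$ passes to finite extensions, but its analogue for proper actions does not. By a theorem of L\"uck \cite{Luck}, a group $G$ has a finite type model for $\underline EG$ exactly when it has finitely many conjugacy classes of finite subgroups and their centralisers are of type $\FFF_\infty$. Leary and Nucinkis \cite{LN} showed that either condition can be lost in a finite extension.

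Kochloukova, Mart\'inez-P\'erez and Nucinkis \cite{KMN} asked what happens for Thompson groups. They treated the torsion-free groups $F_{n,\infty}$, and proved that the fixed subgroup of an automorphism of finite order is of type $\FFF_\infty$ unless it is infinitely generated. They also verified L\"uck's conditions for the extensions whose torsion acts piecewise linearly. They had no example of an infinitely generated fixed subgroup.

Here we solve the corresponding problem for $V_{n,r}$, with no restriction on the automorphisms. As $V_{n,r}$ has finite subgroups of unbounded order, the appropriate condition is the following one from \cite{MN}. A group is of type \emph{quasi-$\UF_\infty$} if
\begin{itemize}
\item[(i)] for each finite group $K$ it has finitely many conjugacy classes of subgroups isomorphic to $K$, and
\item[(ii)] the centralisers of its finite subgroups are of type $\FFF_\infty$.
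\end{itemize}
The group $V_{n,r}$ itself has this property \cite{MN,MMN}; see also \cite{Bleak}. Those results concern inner automorphisms. The outer automorphism group is infinite and is described in \cite{BCMNO}, but we know of no earlier result on the finiteness properties of fixed subgroups of outer automorphisms of finite order. It turns out that these depend on the order of the acting group. We write $C_{V_{n,r}}(Q)$ for the fixed subgroup of an action of $Q$.

\medskip\noindent
{\bf Theorem A.} {\it Let $Q$ be a non-trivial finite group.
\begin{itemize}
\item[(1)] If $Q$ is a $p$-group and $p$ does not divide $n-1$, then $C_{V_{n,r}}(Q)$ is of type $\FFF_\infty$ for every action of $Q$ on $V_{n,r}$.
\item[(2)] If $Q$ is not of prime power order, then for every $m\geq0$ there is a faithful action for which $C_{V_{n,r}}(Q)$ is of type $\FFF_m$ but not $\FP_{m+1}$.
\item[(3)] If $Q$ is a $p$-group and $p$ divides $n-1$, then such an action exists for every $m\geq0$ with $m\equiv r-1\pmod p$.
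\end{itemize}
In {\rm(2)} and in {\rm(3)} the actions can be chosen to induce the same homomorphism $Q\to\Out(V_{n,r})$ for all $m$.}

\medskip\noindent
For $m=0$ the fixed subgroup is not finitely generated. Section \ref{sec:example} gives an involution of $V_{3,1}$ for which this can be checked by hand. We do not determine which further values of $m$ occur in case (3), and we make no claim about $F_{n,\infty}$ or $T_{n,r}$.

Theorem A resembles the theory of finite groups acting on finite contractible complexes. There the fixed set of a $p$-group is acyclic mod $p$ by Smith theory, whereas for other groups Oliver \cite{Oliver} showed that only its Euler characteristic is constrained. In our setting the role of acyclicity mod $p$ is played by the invertibility mod $p$ of $1-A$, where $A$ is the matrix of a Markov partition. The next result makes such a partition available. The terms in it are defined in Section \ref{sec:blocks}.

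\medskip\noindent
{\bf Proposition B.} {\it Every finite group $Q$ acting on $V_{n,r}$ preserves a Markov system whose group is $V_{n,r}$. The fixed subgroup $C_{V_{n,r}}(Q)$ is of type $\FFF_m$ if and only if it is of type $\FP_m$, and this happens if and only if $m<\kappa$. Here $\kappa\in\{1,2,\dots,\infty\}$ is given by \eqref{kappa}, applied to a normalisation of the orbit system.}

\medskip\noindent
The closest earlier statement is \cite[Theorem 4.5]{BCO}, which realises finite groups of automorphisms of the one-sided full shift by graph automorphisms. Congruences for finite group actions on shifts of finite type go back to Fiebig \cite{Fiebig}. For the second half of Proposition B we regard the fixed subgroup as a group of local similarities. Farley and Hughes \cite{FH} and Matui \cite{Matui} proved type $\FFF_\infty$ for such groups under richness or irreducibility hypotheses. These hypotheses can fail for fixed subgroups, so Section \ref{sec:aux} proves the version we need.

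Counting conjugacy classes of finite subgroups then gives the Bredon type of finite extensions.

\medskip\noindent
{\bf Theorem C.} {\it Let $Q$ be a finite group. Every extension of $V_{n,r}$ by $Q$ is of type quasi-$\UF_\infty$ if and only if $Q$ is a $p$-group for some prime $p$ not dividing $n-1$. Moreover, for any finite extension of $V_{n,r}$, condition {\rm(i)} implies condition {\rm(ii)}.}

\medskip\noindent
{\bf Corollary D.} {\it Every extension of Thompson's group $V_{2,1}$ by a group of prime power order is of type quasi-$\UF_\infty$. There is an extension $V_{2,1}\rtimes\Z/6$ which contains, for every $m\geq0$, an element of order six whose centraliser is of type $\FFF_m$ but not $\FP_{m+1}$.}

\medskip\noindent
Proposition B is proved in Section \ref{sec:B}, Theorem A in Sections \ref{sec:smith} and \ref{sec:A}, and Theorem C and Corollary D in Section \ref{sec:CD}.

\section{Preliminaries on the Higman--Thompson groups}\label{sec:prelim}

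Maps act on the left. Put $\CC=\{0,\dots,n-1\}^{\N}$ and let $R$ be a finite non-empty set. A \emph{word} $w$ is an element of $R$ followed by $|w|\geq0$ digits. It determines the \emph{cone} $[w]=w\CC\subseteq R\times\CC$. A \emph{prefix replacement} is a map $[w]\to[w']$ of the form $w\xi\mapsto w'\xi$. From now on $X=\{1,\dots,r\}\times\CC$, and $V=V_{n,r}$ is the group of homeomorphisms of $X$ which are locally prefix replacements.

If $|R|\equiv r\pmod{n-1}$, then $R\times\CC$ and $X$ can be cut into the same number of cones. So there is a homeomorphism between them which is locally a prefix replacement. Also, a prefix replacement between cones of $X$ agrees near each point with an element of $V$.

Let $h$ be a homeomorphism of $X$. For $|w|$ large, let $[w^h]$ be the smallest cone containing $h[w]$. The \emph{local action} $h_w:\CC\to\CC$ is defined by $h(w\xi)=w^h\,h_w(\xi)$. Its image is clopen.

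\begin{theorem}\cite[Theorem 1.1]{BCMNO}\label{chameleon}
Every automorphism of $V$ is conjugation by a unique homeomorphism of $X$, and this homeomorphism has only finitely many local actions.
\end{theorem}

We identify automorphisms with these homeomorphisms. They conjugate local prefix replacements to local prefix replacements.

\begin{lemma}\label{nomeasure}
If $p\nmid n-1$, then every finitely additive $V$-invariant function from the clopen subsets of $X$ to $\Fp$ is zero.
\end{lemma}

\begin{proof}
Disjoint cones are exchanged by $V$, so all cones $[w]$ with $|w|\geq1$ have the same value $c$. Subdividing one of them gives $c=nc$.
\end{proof}

\section{Preliminaries on local similarities}\label{sec:blocks}

The following is a variant of the finite similarity structures of \cite{FH}. Our blocks need not separate points.

\medskip\noindent
{\bf Definition.} A \emph{block system} on a set $Y$ is a locally finite forest with finitely many roots, whose vertices are called \emph{blocks}, with the following structure.
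\begin{itemize}
\item[(S1)] Each block has an underlying non-empty subset of $Y$, denoted by the same letter. The roots partition $Y$, and each block is partitioned by its children. The underlying set is not constant along any infinite descending path.
\item[(S2)] For blocks $B,B'$ there is a finite set of bijections $B\to B'$, called \emph{similarities}. They form a groupoid, and a similarity $B\to B'$ restricts to a similarity from each child of $B$ onto a child of $B'$.
\item[(S3)] There are finitely many similarity classes of blocks, called \emph{types}.
\end{itemize}

\medskip
We count a block among its own descendants. A \emph{subdivision} of a block, or of $Y$, is obtained from that block, or from the roots, by repeatedly replacing a block by its children. A \emph{local similarity} is an injective map which is a similarity on each member of some subdivision. The bijective local similarities of $Y$ form the \emph{group of the system}. A \emph{measure} is a function on types, with values in an abelian group, whose value on each block is the sum of its values on the children.

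\subsection{Normal systems}
A system is \emph{normal} if every block has a child of its own type. By (S1), every block then has at least two children.

\begin{lemma}\label{normalise}
Every block system can be replaced by a normal one with the same group. Every measure on the new system extends to the old one.
\end{lemma}

\begin{proof}
Suppose that blocks of type $v$ have no child of type $v$. Delete them, moving their children up one step. This gives a block system with fewer types. A subdivision can be refined so as to avoid type $v$, so the group is unchanged. A measure extends to type $v$ by summing over children. Now iterate.
\end{proof}

Let $I$ be the set of types of a normal system. For $v\in I$, let $\delta_v\in\N^I\smallsetminus\{0\}$ count the children of a block of type $v$, omitting one child of type $v$. Call $v$ \emph{polar} if the $v$-coordinate of every $\delta_u$ is zero. Let $P$ be the set of polar types and $J=I\smallsetminus P$, so that $\delta_v\in\N^J$. For $v\in P$, all subdivisions of $Y$ have the same number $k_v\geq1$ of blocks of type $v$. Note that
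\begin{equation}\label{polarmeasure}
\text{the indicator function of a polar type is a measure.}
\end{equation}
Call $\omega\in\R^J$ \emph{admissible} if $\omega\cdot\delta_v=0$ for all $v\in J$, while the numbers $\omega\cdot\delta_v$ with $v\in P$ are non-negative and not all zero. Put
\begin{equation}\label{kappa}
\kappa=\min_{\omega\text{ admissible}}\ \sum_{v\in P,\ \omega\cdot\delta_v>0}k_v ,
\end{equation}
with $\kappa=\infty$ if no $\omega$ is admissible. In particular $\kappa=\infty$ if $P$ is empty.

\subsection{Orbit systems}
A \emph{Markov system} is a block system on a Cantor set such that the blocks are clopen and form a basis of the topology, each has at least two children, and there is at most one similarity between any two of them. A finite group $K$ acting on the Cantor set \emph{preserves} the system if it permutes the blocks and conjugates similarities to similarities. Then $K$ permutes the types. By uniqueness, a similarity $B\to B'$ commutes with every element of $K$ which stabilises both $B$ and $B'$.

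The \emph{orbit system} has as blocks the $K$-orbits of blocks, the orbit of $B$ having underlying set $KB$. Its children correspond to the orbits of the stabiliser $K_B$ on the children of $B$. Its similarities are the $K$-equivariant bijections $KB\to KB'$ which restrict to a similarity from $B$ onto some $kB'$. Thus $KB$ and $KB'$ have the same type exactly when $B$ is similar to some $kB'$ with the same stabiliser. This gives (S3). Along an infinite path the sets $KB$ have finite intersection, which gives (S1).

\begin{lemma}\label{orbit}
If $K$ preserves a Markov system with group $\Gamma$, then the group of the orbit system is $C_\Gamma(K)$.
\end{lemma}

\begin{proof}
An element of $C_\Gamma(K)$ is a similarity on all blocks of some depth. Being equivariant, it is a similarity of the orbit system on their orbits. The converse is immediate.
\end{proof}

\section{Auxiliary results on finiteness length}\label{sec:aux}

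\begin{theorem}\label{length}
The group $\Gamma$ of a normal block system is of type $\FFF_m$ for all $m<\kappa$. If $\kappa$ is finite, then $\Gamma$ is not of type $\FP_\kappa$.
\end{theorem}

The model case is Brown's treatment of Houghton's groups \cite{Brown}. We use the cube complex of \cite{Stein,FH} and Morse theory in the style of \cite{BB}, with a convex height function. The lower bound comes from a map to a product of trees, as in \cite{BW}. We need two parts of Brown's criterion \cite{Brown}. Let $\Gamma$ act with finite stabilisers on a contractible complex filtered by cocompact subcomplexes. If one of these is $(m-1)$-connected, then $\Gamma$ is of type $\FFF_m$. If $\Gamma$ is of type $\FP_{m+1}$, then the direct system of their groups $\widetilde H_m$ is essentially trivial.

The first lemma is related to the grounded complexes of \cite{BF}. We write $|\sigma|$ for the number of vertices of a simplex.

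\begin{lemma}\label{link}
Let $D$ be a simplicial complex. Suppose that each simplex $\sigma$ of $D$ with $|\sigma|\leq m$, including the empty one, is assigned an $(m-|\sigma|-1)$-connected complex $L_\sigma$. Assume that $L_\tau\subseteq L_\sigma$ for $\sigma\subseteq\tau$, and that $\sigma\cup\rho\in D$ whenever $\rho\in L_\sigma$ and $|\sigma|+|\rho|\leq m+1$. Then $D$ is $(m-1)$-connected.
\end{lemma}

\begin{proof}
The $m$-skeleton of $L_\emptyset$ is an $(m-1)$-connected subcomplex of $D$. Let $D'$ be the barycentric subdivision of the $(m-1)$-skeleton of $D$. By induction on $i$, define $g:D'\to L_\emptyset$ sending each simplex $(\sigma_0\subset\dots\subset\sigma_i)$ into the $i$-skeleton of $L_{\sigma_0}$. This is possible because $i\leq m-|\sigma_0|$. The map $g$ is null-homotopic in $D$.

Triangulate $D'\times[0,1]$ by the joins of $(\sigma_0,\dots,\sigma_l)\times\{0\}$ and $(\sigma_l,\dots,\sigma_i)\times\{1\}$. On such a join, send $(1-s)(y,0)+s(y',1)$ to $(1-s)y+s\,g(y')$. This point lies in $\sigma_l\cup\rho$ for some $\rho\in L_{\sigma_l}$ with $|\rho|\leq i-l+1$, and $|\sigma_l|+i-l+1\leq m+1$. So we have a homotopy in $D$ from the inclusion of $D'$ to $g$.
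\end{proof}

\subsection{The cube complex}
Fix $0\leq m<\kappa$. Let $d$ be the largest number of children of a block, and put
$$N=d(m+1)(dm+2),\qquad N'=N+d(m+1).$$
A \emph{piece} is a local similarity from a block into $Y$, taken up to precomposition with similarities. It has a type, an image, and children given by restriction. A piece of polar type is a \emph{pole}. A \emph{pattern} is a finite set of pieces whose images partition $Y$. To \emph{expand} a piece of a pattern is to replace it by its children, and the reverse operation is a \emph{contraction}. Any set of pieces of a pattern whose types are those of the children of a block can be contracted.

Every pattern expands to a subdivision of $Y$, so any two patterns have a common expansion. Hence a pattern $z$ has exactly $k_v$ poles of type $v$. Let $x(z)\in\N^J$ count its other pieces. Expanding a piece of type $v$ adds $\delta_v$ to $x(z)$. The group $\Gamma$ acts on patterns by postcomposition. The stabilisers are finite, and the orbits are the fibres of $x$.

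Let $\Omega$ be the set of patterns with $x_w(z)\geq N$ for all $w\in J$. It is closed under expansion. It is non-empty, because every type occurs in all deep subdivisions and each $w\in J$ is a non-zero coordinate of some $\delta_v$. Let $\XX$ be the cube complex with vertex set $\Omega$ and with one cube for each $z\in\Omega$ and $S\subseteq z$. The vertices of this cube are obtained by expanding the subsets of $S$.

\begin{lemma}\label{contractible}
The complex $\XX$ is contractible.
\end{lemma}

\begin{proof}
Let $\XX^z$ be the subcomplex spanned by the iterated expansions of $z$. Its part in which at most $j$ generations are expanded deformation retracts to the part with at most $j-1$, by shrinking the cube directions of the last generation. So $\XX^z$ is contractible. Now take a finite subcomplex of $\XX$ and a common expansion $z'$ of its vertices. Assign to each cube the complex $\XX^z$, where $z$ is its least expanded vertex. This contractible carrier carries both the inclusion and the constant map to $z'$, so they are homotopic.
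\end{proof}

A \emph{move} at $z$ is a single expansion or contraction. Its \emph{type} is that of the parent piece, and its \emph{support} is the set of pieces of $z$ which it replaces. A support has at most $d$ elements and contains at most one pole. The cubes at $z$ correspond to the sets of moves with disjoint supports all of whose subsets lead to patterns in $\Omega$.

\subsection{The height function}
For $\eta>0$, to be chosen below, take a $C^2$ function $\phi:\R\to\R$ with $0\leq\phi''\leq\eta$, with $\phi'=-d$ on $(-\infty,N']$, and with $\phi'=1$ near $+\infty$. Put
$$\Phi(x)=\sum_{w\in J}\phi(x_w),\qquad\lambda_v(x)=\nabla\Phi(x)\cdot\delta_v .$$
The \emph{height} of $z$ is $\Phi(z)=\Phi(x(z))$. Since $\Phi(x)=|x|_1+O(1)$ on $\N^J$, the full subcomplexes $\XX_{\leq t}$ are cocompact.

\begin{lemma}\label{trichotomy}
There is $c\in(0,1]$, independent of $\eta$, such that every $z\in\Omega$ of large enough height satisfies one of the following, where $\lambda_v=\lambda_v(x(z))$:
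\begin{itemize}
\item[(a)] $\lambda_v\leq-c$ for some $v\in I$;
\item[(b)] $\lambda_v\geq c$ for some $v\in J$;
\item[(c)] at least $m+1$ poles of $z$ have a type $v$ with $\lambda_v\geq c$.
\end{itemize}
If {\rm(a)} fails, then all coordinates of $x(z)$ exceed $N'$.
\end{lemma}

\begin{proof}
Fix a pattern $z_0$ and write $x=x(z)$, $x^0=x(z_0)$. The vector $x-x^0$ lies in the span of the $\delta_v$. So $x-x^0=\sum e_v\delta_v$ with $\sum|e_v|\leq c_0|x-x^0|_1$, where $c_0$ depends only on the $\delta_v$. If the height is large, then convexity gives
$$\sum e_v\lambda_v\geq\Phi(x)-\Phi(x^0)\geq\tfrac12|x-x^0|_1 .$$
Thus $(\lambda_v)_{v\in I}$ lies in the compact set of vectors $(\omega\cdot\delta_v)_{v\in I}$ with sup norm between $1/(2c_0)$ and $d^2$. This set does not depend on $\eta$. Each of its vectors has a negative coordinate, or has a positive coordinate in $J$, or comes from an admissible $\omega$. In the last case at least $\kappa\geq m+1$ poles have positive coordinate. These are open conditions, so compactness gives $c$.

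Finally, suppose $x_w\leq N'$ and choose $v$ such that the $w$-coordinate of $\delta_v$ is positive. Then $\lambda_v\leq-d+(d-2)\leq-c$.
\end{proof}

Now fix $\eta<c/(d^2(m+1))$. Call a move of type $v$ at $z$ \emph{steep} if it is an expansion with $\lambda_v\leq-c$ or a contraction with $\lambda_v\geq c$. Over $m+1$ moves each $\lambda_v$ changes by at most $\eta d^2(m+1)$. Therefore
\begin{equation}\label{steep}
\text{a steep move lowers the height, even after $m$ other moves.}
\end{equation}

\subsection{Proof of Theorem \ref{length}}
Well-order the vertices compatibly with height and add them one at a time. Adding $z$ attaches a cone on the complex $D$ whose simplices are the cubes at $z$ with all other vertices earlier than $z$. We claim that $D$ is $(m-1)$-connected when $z$ has large height. We use Lemma \ref{link}, with complexes $L_\sigma$ made of steep moves. Its last hypothesis will follow from \eqref{steep}. No cube leaves $\Omega$ in the process, since we use contractions only when (a) fails, and then all coordinates exceed $N'$.

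Suppose first that (a) holds for a polar type. Let $\mu$ be the expansion of a pole of that type. The other moves involving this pole are contractions of the same type. By convexity they raise the height, so they are not in $D$. Take $L_\sigma=\{\mu\}$ for all $\sigma$.

Suppose next that (a) holds for a type in $J$, or that (a) fails and (b) holds. Choose $dm+1$ steep moves with disjoint supports. Let $L_\sigma$ be the simplex on those whose supports avoid the supports in $\sigma$. It is non-empty, because $\sigma$ involves at most $dm$ pieces.

Otherwise (a) fails and (c) holds. For each of $m+1$ poles choose $dm+2$ steep contractions involving it, so that the non-polar parts of all these supports are disjoint. This is possible by the choice of $N$. Let $L_\sigma$ consist of the sets of chosen moves, at most one for each pole, which avoid the supports in $\sigma$. Since $\sigma$ involves at most $|\sigma|$ poles and $dm$ pieces, $L_\sigma$ is a join of at least $m+1-|\sigma|$ non-empty discrete sets. So it is $(m-|\sigma|-1)$-connected, and the claim follows.

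Hence for large $t\leq t'$ the pairs $(\XX_{\leq t'},\XX_{\leq t})$ and $(\XX,\XX_{\leq t})$ are $m$-connected. So $\XX_{\leq t}$ is $(m-1)$-connected and $\Gamma$ is of type $\FFF_m$. Moreover $\widetilde H_m(\XX_{\leq t})\to\widetilde H_m(\XX_{\leq t'})$ is onto.

Now let $\kappa$ be finite and $m=\kappa-1$. If $\Gamma$ were of type $\FP_\kappa$, then this surjectivity and Brown's criterion would give $\widetilde H_m(\XX_{\leq t})=0$ for all large $t$. We show that this is false.

Let $\omega$ realise the minimum in \eqref{kappa}. Call a type $v$, or a pole of that type, \emph{active} if $\omega\cdot\delta_v>0$. Every pattern has $\kappa$ active poles. Put $\ell(z)=\omega\cdot x(z)$ and extend $\ell$ affinely over cubes. It is unbounded above, and the only moves which lower it are the contractions of active type. For large $s$, choose $z\in\Omega$ of least height subject to $\ell(z)\geq s$. This height tends to infinity with $s$, and
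\begin{equation}\label{below}
\ell<\ell(z)\quad\text{on }\XX_{<\Phi(z)}.
\end{equation}
So a steep move at $z$ which stays in $\Omega$ is a contraction of active type. This excludes (a), and then (b). By (c), all contractions of active type are steep. Choose two contractions at each active pole, with all non-polar parts of the supports disjoint. They span a copy of $[-1,1]^\kappa$ with centre $z$. By \eqref{steep}, its boundary sphere $\Sigma$ lies in $\XX_{<\Phi(z)}$.

Join every active pole to its unique child of the same type. This defines a forest. Poles in the same component have overlapping images, so the active poles of $z$ lie in distinct components $T_1,\dots,T_\kappa$. A move changes at most one pole, and moves it along an edge. Recording the active poles therefore defines a cubical map $\pi:\XX\to T_1\times\dots\times T_\kappa$ through which $\ell$ factors. By \eqref{below}, $\pi(\XX_{<\Phi(z)})$ misses $\pi(z)$.

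The two chosen contractions at the $i$-th pole give two different edges of $T_i$. Map $T_i$ to $\R$ by the distance from that pole, counted positively on the branch containing the first edge and negatively elsewhere. Composing with $\pi$ gives a map $\XX_{<\Phi(z)}\to\R^\kappa\smallsetminus\{0\}$ which takes $\Sigma$ homeomorphically onto the boundary of $[-1,1]^\kappa$. So $\widetilde H_m(\XX_{<\Phi(z)})\neq0$. \qed

\section{Proof of Proposition B}\label{sec:B}

Let $Q$ be a finite group acting on $V$, hence on $X$. We overlay the translates of the standard tree of cones. To do so compatibly with $V$, we measure depth by an invariant function.

Consider only words of length at least $L$, where $L$ is so large that $w^q$ is defined for all $q\in Q$. Put
$$\tau(w)=\sum_{q\in Q}|w^q| .$$
The term $q=1$ shows that $\tau$ increases strictly when a digit is appended. For a string of digits $u$, the difference $\tau(wu)-\tau(w)$ depends only on $u$ and the local actions $q_w$. So by Theorem \ref{chameleon} there is $M$ such that appending one digit raises $\tau$ by at most $M$.

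For large $t$, let $\mathcal P_t$ be the partition of $X$ into the maximal cones $[w]$ with $\tau(w)\geq t$. These satisfy $t\leq\tau(w)<t+M$. The \emph{blocks of level $t$} are the non-empty sets
$$B=\bigcap_{q\in Q}q^{-1}[w_q],\qquad[w_q]\in\mathcal P_t .$$
They form a $Q$-invariant clopen partition of $X$. As $t$ grows these partitions refine one another, and their mesh tends to zero. Starting at a large level, we obtain a forest satisfying (S1).

Let $B'$ be a block of level $t'$ with words $w'_q$. A \emph{similarity} is a bijection $g:B\to B'$ such that, for every $q\in Q$,
\begin{itemize}
\item[($\alpha$)] $qgq^{-1}$ is the restriction to $qB$ of the prefix replacement $[w_q]\to[w'_q]$;
\item[($\beta$)] $\tau(w_qu)-t=\tau(w'_qu)-t'$ for all strings $u$.
\end{itemize}
There is at most one similarity $B\to B'$. Similarities form a groupoid, and $Q$ conjugates them to similarities. By ($\beta$), the prefix replacements in ($\alpha$) carry cones of $\mathcal P_{t+1}$ to cones of $\mathcal P_{t'+1}$. So (S2) holds.

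\begin{lemma}\label{finitetypes}
There are finitely many types.
\end{lemma}

\begin{proof}
Let $B$ have level $t$. The cones $[w_q]$ and $[w_1^q]$ both contain $qB$, so one of the words $w_q$, $w_1^q$ extends the other. We first bound the difference of their lengths.

If $w_1^q$ extends $w_q$, then $sq[w_1]\subseteq s[w_q]$ for all $s\in Q$. Comparing the sums term by term gives $\tau(w_1)\geq\tau(w_q)+|w_1^q|-|w_q|$. So the difference is less than $M$.

For the other case, recall that the local actions have finitely many images, all clopen. So there is $M'\geq L$ such that a cone of length $|w^q|+M'$ which meets $q[w]$ is contained in $q[w]$. Suppose $|w_q|>|w_1^q|+M'$. Then $w_q$ has a proper prefix $w''$ with $[w'']\subseteq q[w_1]$. Comparing term by term gives $\tau(w'')\geq\tau(w_1)\geq t$, contrary to the maximality of $[w_q]$.

Attach to $B$ the following data, for all $q,s\in Q$: the local action of $s$ at $w_q$; the number $\tau(w_q)-t$; and which of $w_q$, $w_1^q$ extends the other, and by what string. There are finitely many possibilities. Suppose $B$ and $B'$ have the same data, and let $g:[w_1]\to[w'_1]$ be the prefix replacement. Since $q$ has the same local action at $w_1$ and $w_1'$, the map $qgq^{-1}$ replaces $w_1^q$ by $(w'_1)^q$. So it carries $q[w_1]\cap[w_q]$ onto $q[w'_1]\cap[w'_q]$, replacing $w_q$ by $w'_q$. Hence $gB=B'$ and ($\alpha$) holds. The first two items of the data give ($\beta$).
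\end{proof}

\begin{lemma}\label{groupV}
The group of this block system is $V$.
\end{lemma}

\begin{proof}
Similarities are restrictions of prefix replacements, so the group lies in $V$. Conversely, let $g\in V$ and $y\in X$. Each $g_q=qgq^{-1}$ lies in $V$. So it is a prefix replacement near $qy$, changing lengths by some integer $\epsilon_q$. Put $\epsilon=\sum_q\epsilon_q$.

Let $[w]$ be a cone in a small enough neighbourhood of $qy$, and let $[w']=g_q[w]$. For $s\in Q$ we have $s[w']=g_{sq}(s[w])$, so $|(w')^s|=|w^s|+\epsilon_{sq}$. Hence $\tau(w')=\tau(w)+\epsilon$, and this shift does not depend on $q$. For large $t$, each $g_q$ therefore carries the cones of $\mathcal P_t$ near $qy$ to cones of $\mathcal P_{t+\epsilon}$. So $g$ is a similarity on the blocks of level $t$ near $y$. By compactness, $g$ is a local similarity.
\end{proof}

Finally, delete the blocks which have only one child, moving their children up. This leaves a Markov system with group $V$ which is preserved by $Q$. By Lemmas \ref{orbit} and \ref{normalise}, $C_V(Q)$ is the group of a normal block system. Theorem \ref{length} completes the proof of Proposition B. \qed

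\section{Fixed points of $p$-groups}\label{sec:smith}

In this section $p$ is a prime not dividing $n-1$, and $K$ is a finite group acting on $V$ whose image in $\Out(V)$ is a $p$-group. Let $K_0$ be the kernel of $K\to\Out(V)$. Take a Markov system with group $V$ preserved by $K$. Using the blocks of some large depth as roots, we may assume that each element of $K_0$ is a similarity on every block. Then $K_0$ acts trivially on types, and an element of $K_0$ which stabilises a block is the identity on it.

\begin{lemma}\label{smith}
Let $\mathbf B$ be a block of the orbit system. Every $\Q$-valued measure on the system of descendants of $\mathbf B$ is zero.
\end{lemma}

\begin{proof}
Let $I$ be the set of types of the Markov system, and let $A(v,w)$ be the number of children of type $w$ of a block of type $v$. A vector in the kernel of $1-A$ over $\Fp$ is a measure. It extends to a finitely additive $V$-invariant function on clopen sets. By Lemma \ref{nomeasure}, $1-A$ is invertible over $\Fp$.

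Let $H\leq K$. It acts on $I$ through a $p$-group and preserves $A$. Restriction to $I^H\times I^H$ is a ring homomorphism on $H$-invariant matrices over $\Fp$, because the non-trivial orbits contribute zero to a matrix product. (This is the Brauer homomorphism.) So the restriction $1-A^H$ of $1-A$ is invertible over $\Fp$.

Now suppose $\mu$ is a non-zero measure on the descendants of $\mathbf B$. Among the descendants $KB$ with $\mu(KB)\neq0$, choose one for which $H=K_B$ has least order. Every descendant $B'$ of $B$ has stabiliser contained in $H$. So $\mu(KB')=0$ unless $B'$ is fixed by $H$.

Let $S\subseteq I^H$ be the set of types of the $H$-fixed descendants of $B$. Such a descendant $B'$ has stabiliser exactly $H$, so $\mu(KB')$ depends only on the type of $B'$. This defines a non-zero vector $\bar\mu\in\Q^S$. For $v,w\in S$, let $A'(v,w)$ be the number of $H$-fixed children of type $w$ of an $H$-fixed descendant of type $v$. This is well defined, since similarities between $H$-fixed blocks commute with $H$. Additivity of $\mu$ says that $A'\bar\mu=\bar\mu$.

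The group $H$ acts on the children of an $H$-fixed block through a $p$-group. So for $v\in S$ we have, modulo $p$,
$$A(v,w)\equiv A'(v,w)\quad(w\in S),\qquad A(v,w)\equiv0\quad(w\in I^H\smallsetminus S).$$
Thus $1-A'$ is a diagonal block of the block triangular matrix $1-A^H$ over $\Fp$. Hence $\det(1-A')$ is prime to $p$, and in particular non-zero. This contradicts $\bar\mu\neq0$.
\end{proof}

\begin{proposition}\label{pgroups}
The group $C_V(K)$ is of type $\FFF_\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{smith}, the orbit system has no non-zero $\Q$-valued measure. By Lemma \ref{normalise} and \eqref{polarmeasure}, its normalisation has no polar type. So $\kappa=\infty$ and Theorem \ref{length} applies.
\end{proof}

\section{Conjugacy classes}\label{sec:conj}

Let $G$ contain $V$ as a normal subgroup of finite index. Then $G$ acts on $X$, and $G\to\Aut(V)\times G/V$ is injective. Fix a finite group $K$ and a homomorphism $\theta:K\to G/V$. A \emph{lift} is a homomorphism $K\to G$ inducing $\theta$. By the injectivity, two lifts are conjugate under $V$ as soon as their actions on $X$ are.

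\begin{proposition}\label{finiteclasses}
If the image of $K$ in $\Out(V)$ is a $p$-group and $p\nmid n-1$, then there are finitely many $V$-conjugacy classes of lifts.
\end{proposition}

\begin{proof}
Fix a lift $\rho_0$ and a Markov system preserved by it, as in Section \ref{sec:smith}. Any other lift has the form $\rho(k)=g_k\rho_0(k)$ with $g_k\in V$. Consider the blocks $B$ such that, for all $k,k'\in K$, the set $\rho(k)B$ is a block and $g_{k'}$ is a similarity on $\rho_0(k')\rho(k)B$. This collection is cofinite, $\rho$-invariant and closed under taking children. It is a Markov system $\mathcal M_\rho$ with group $V$, preserved by $\rho$, to which Lemma \ref{smith} applies.

On a block of $\mathcal M_\rho$, the map $\rho(k)$ is $\rho_0(k)$ followed by a similarity. So $K$ acts on types in the same way for all $\rho$. Also, if $s$ is a similarity from a block of $\mathcal M_\rho$ to a block of $\mathcal M_{\rho'}$, then $\rho'(k)s\rho(k)^{-1}$ is again a similarity. If the two blocks have the same stabiliser in $K$, then by uniqueness these similarities fit together to an equivariant bijection between the two orbits.

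Define the \emph{colour} of the orbit $\rho(K)B$ to be the $K$-orbit of the pair consisting of the type and the stabiliser of $B$. There are finitely many colours. We have just seen that orbits of the same colour are equivariantly similar, even for different lifts. So the colour of an orbit determines the colours of its children.

Let $\mathsf M$ be the commutative monoid generated by the colours which occur, subject to the relations that each colour is the sum of the colours of its children. Let $[\rho]\in\mathsf M$ be the sum of the colours of the root orbits of $\mathcal M_\rho$. Represent a formal sum of colours by a disjoint union of orbits. Each use of a relation then gives an equivariant bijective local similarity. So if $[\rho]=[\rho']$, then $\rho$ and $\rho'$ are conjugate under $V$. It remains to show that $\mathsf M$ is finite.

Call a colour $c$ \emph{recurrent} if an orbit $\mathbf B$ of colour $c$ has a proper descendant of colour $c$. Every colour is a sum of recurrent ones. So it suffices to show that a recurrent $c$ has only finitely many multiples.

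The block $\mathbf B$ has two disjoint descendants of colour $c$. Otherwise its descendants of colour $c$ lie on one infinite path. Whether a descendant of $\mathbf B$ lies on that path depends only on its colour, so the indicator of the path is a non-zero measure, contrary to Lemma \ref{smith}. It follows that every multiple of $c$ is a summand of $c$. Hence so is every sum of colours of descendants of $\mathbf B$.

Now consider the monoid presented by these colours and their relations. By Lemma \ref{smith} its group completion has no non-zero homomorphism to $\Q$, so it is finite. Thus $lc+y=y$ for some $l\geq1$ and some sum $y$ of these colours. Since $y$ is a summand of $c$, we obtain $(l+1)c=c$.
\end{proof}

\begin{proposition}\label{infiniteclasses}
Let $K\leq G$ be finite, and suppose that $C_V(K)$ is not of type $\FFF_\infty$. Then $G$ has infinitely many conjugacy classes of subgroups isomorphic to $K$.
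\end{proposition}

\begin{proof}
Choose a Markov system as in Proposition B. Its normalised orbit system has a polar type. So by \eqref{polarmeasure} the orbit system has a measure $\mu$ with total value $\mu(X)>0$.

For $j\equiv1\pmod{n-1}$, let $X_j$ be the disjoint union of $j$ copies of the $K$-space $X$. Choose a homeomorphism $f_j:X_j\to X$ which is locally a prefix replacement. For $k\in K$, the homeomorphism $g_k=f_jkf_j^{-1}k^{-1}$ of $X$ lies in $V$. The formula $\rho_j(k)=g_kk$ defines an embedding $K\to G$, as one checks in $\Aut(V)\times G/V$.

If $\rho_j$ and $\rho_{j'}$ are conjugate under $V$, then there is an equivariant bijective local similarity $X_j\to X_{j'}$. As in Lemma \ref{orbit}, it is a local similarity of orbit systems. So $j\mu(X)=j'\mu(X)$, and $j=j'$. Since $G/V$ and $\Aut(K)$ are finite, the images of the $\rho_j$ meet infinitely many conjugacy classes.
\end{proof}

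\section{Proof of Theorem A}\label{sec:A}

Part (1) is a special case of Proposition \ref{pgroups}. For parts (2) and (3) we present $V$ by a graph with many parallel edges, and let $Q$ permute them.

Consider a block system with two types $a,b$ and at most one similarity between any two blocks. Let $A$ be its matrix of children, as in Lemma \ref{smith}. The next lemma is the row operation used in the theory of flow equivalence \cite{Franks}.

\begin{lemma}\label{row}
Let $\{u,v\}=\{a,b\}$. Choose a child of type $u$ of one block of type $v$, and use similarities to choose the corresponding child of every block of type $v$. Delete the chosen blocks, moving their children up. The result is a block system with the same group. Its matrix $A-1$ is obtained by adding row $u$ to row $v$.
\end{lemma}

\begin{proof}
No child of a deleted block is deleted, since $u\neq v$. The axioms and the formula for the matrix follow. A similarity $B\to B'$ of the old system matches the deleted children of $B$ with those of $B'$. So, after at most two further subdivisions, it is given by similarities between surviving blocks.
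\end{proof}

We start with the following system on $R\times\CC$. The blocks of type $a$ are the cones. The blocks of type $b$ are the sets $[w]\smallsetminus[w0]$. The children of $[w]$ are $[w0]$ and $[w]\smallsetminus[w0]$, and the children of $[w]\smallsetminus[w0]$ are the $n-1$ cones $[wi]$ with $i\neq0$. Similarities between blocks of the same type are given by replacing $w$ by $w'$. The group is $V_{n,|R|}$.

Let $j\geq1$. Use Lemma \ref{row} to add row $a$ to row $b$ exactly $j+1$ times, then row $b$ to row $a$ exactly $j$ times, and then row $a$ to row $b$ exactly $j$ times. The required children exist at each step. The matrix $A-1$ changes as follows:
\begin{multline*}
\begin{pmatrix}0&1\\n-1&-1\end{pmatrix}\to
\begin{pmatrix}0&1\\n-1&j\end{pmatrix}\to
\begin{pmatrix}j(n-1)&1+j^2\\n-1&j\end{pmatrix}\\
\to\begin{pmatrix}j(n-1)&1+j^2\\(n-1)(1+j^2)&2j+j^3\end{pmatrix}.
\end{multline*}
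We obtain a Markov system with group $V_{n,|R|}$, and with
$$A=\begin{pmatrix}1&1\\0&1\end{pmatrix}+\begin{pmatrix}j(n-1)&j^2\\(n-1)(1+j^2)&2j+j^3\end{pmatrix}.$$
Let $E$ be the directed graph with adjacency matrix $A$. Label the children of one block of each type by edges of $E$, and transport the labels by similarities. This identifies $\CC$ with the space of infinite paths starting at $a$, independently of $R$. Blocks correspond to finite paths preceded by an element of $R$. Similarities replace one such prefix by another ending at the same vertex.

Let $e$ be the greatest common divisor of the indices of the proper subgroups of $Q$. In case (2), $e=1$ by Sylow's theorem, and in case (3), $e=p$. In both cases $e$ divides $n-1$. Every large multiple of $e$ is the size of a $Q$-set which has no fixed point and contains $Q/H$ for each proper subgroup $H$.

Take $j$ to be a large multiple of $e$. Then all four entries of the second summand of $A$ are such multiples. Let $Q$ act on $E$, fixing both vertices, so that the edges counted by each of these entries form a $Q$-set of the kind just described. The remaining three edges are fixed. They are a loop at $a$, an edge from $a$ to $b$, and a loop at $b$. Acting edge by edge, $Q$ acts faithfully on $\CC$. For any finite $Q$-set $R$, the diagonal action on $R\times\CC$ preserves the Markov system, and so normalises $V_{n,|R|}$.

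\begin{lemma}\label{poles}
If $R$ has exactly $m+1\geq1$ fixed points, then $C_{V_{n,|R|}}(Q)$ is of type $\FFF_m$ but not $\FP_{m+1}$.
\end{lemma}

\begin{proof}
The types of the orbit system are pairs $(v,H)$, where $v\in\{a,b\}$ and $H$ is a stabiliser taken up to conjugacy. The fixed loops show that this system is normal.

A polar type must be the type of a root. The root types $(a,H)$ with $H\neq Q$ occur among the children of $(a,Q)$, so they are not polar. A child of type $(a,Q)$ can only arise from a parent with stabiliser $Q$ and a fixed edge ending at $a$. The fixed loop is the only such edge. So $(a,Q)$ is the only polar type, and $k_{(a,Q)}=m+1$.

Let $\omega$ be the indicator function of $(b,Q)$. Then $\omega\cdot\delta_{(a,Q)}=1$, and $\omega\cdot\delta_u=0$ for every other type $u$. So $\omega$ is admissible and $\kappa=m+1$. Apply Lemma \ref{orbit} and Theorem \ref{length}.
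\end{proof}

Suppose $m+1\equiv r\pmod e$. This is no restriction in case (2). Since $e\mid n-1$, we can add non-trivial orbits to $m+1$ fixed points and obtain a $Q$-set $R$ with $|R|\equiv r\pmod{n-1}$. Let $f:R\times\CC\to X$ be a homeomorphism which is locally a prefix replacement, and put $\rho_m(q)=fqf^{-1}$. By Lemma \ref{poles}, this faithful action on $V$ has the required fixed subgroup.

It remains to compare the outer actions. Let $\rho_*$ be the action of $Q$ on $X=\{1,\dots,r\}\times\CC$ through the second coordinate. Regard $f^{-1}$ as a partial map of $(R\sqcup\{1,\dots,r\})\times\CC$, on which $Q$ normalises the Higman--Thompson group. Then $qf^{-1}\rho_*(q)^{-1}$ is locally a prefix replacement. Hence $\rho_m(q)\rho_*(q)^{-1}\in V$, and every $\rho_m$ induces the same outer action as $\rho_*$. \qed

\section{Proof of Theorem C and Corollary D}\label{sec:CD}

\begin{proof}[Proof of Theorem C]
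Let $G$ be an extension of $V$ by $Q$. For every finite $K\leq G$, the group $C_V(K)$ has finite index in $C_G(K)$, so the two have the same finiteness properties.

Suppose that $Q$ is a $p$-group with $p\nmid n-1$. Proposition \ref{pgroups} gives condition (ii). A finite group $K$ has finitely many homomorphisms to $Q$. By Proposition \ref{finiteclasses} each has finitely many classes of lifts, and this gives condition (i).

For any other $Q$, part (2) or (3) of Theorem A gives a split extension in which condition (ii) fails. The last statement is Proposition \ref{infiniteclasses}.
\end{proof}

\begin{proof}[Proof of Corollary D]
Here $n-1=1$, so the first statement follows from Theorem C. For the second, let $Q=\Z/6$ and $G=V\rtimes_{\rho_*}Q$, in the notation of Section \ref{sec:A}. For each $m\geq0$, the elements $(\rho_m(q)\rho_*(q)^{-1},q)$ form a complement to $V$ in $G$ which acts on $V$ by $\rho_m$. A generator of this complement has the required centraliser.
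\end{proof}

\section{An explicit involution}\label{sec:example}

Let $n=3$. Define $h:\CC\to\CC$ by simultaneously replacing every digit $1$ by the string $20$, and every occurrence of $20$ by $1$.

To see that $h$ normalises $V_{3,r}$, take the initial system of Section \ref{sec:A} and apply Lemma \ref{row} once, deleting the child $[w2]$ of each $[w]\smallsetminus[w0]$. The resulting graph has a loop at each vertex, one edge from $a$ to $b$, and two edges from $b$ to $a$. These two edges correspond to $[w1]$ and $[w20]$, and $h$ is induced by exchanging them. The proof of Lemma \ref{poles} applies, with all $r$ roots fixed. So \emph{the fixed subgroup of $h$ in $V_{3,r}$ is of type $\FFF_{r-1}$ but not $\FP_r$.}

For $r=1$ the failure of finite generation can be seen directly. The fixed points of $h$ in $\CC$ are the points $y_k=0^k2^\infty$, for $k\geq0$, and their limit $0^\infty$. An element of $C_{V_{3,1}}(h)$ fixes $0^\infty$ and permutes the $y_k$. It is a prefix replacement near $0^\infty$, so for large $k$ it sends $y_k$ to $y_{k+l}$ with $l$ constant. Such a permutation of $\N$ must have $l=0$. On the other hand, the exchange of $[0^k1]\cup[0^k2]$ with $[0^{k'}1]\cup[0^{k'}2]$ commutes with $h$ and transposes $y_k$ and $y_{k'}$. So $C_{V_{3,1}}(h)$ maps onto the group of finitely supported permutations of $\N$, which is not finitely generated.

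\end{document}
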